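\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pweak}[1]{P^{\mathrm{weak}}_{#1}}
\newcommand{\pstrong}[1]{P^{\mathrm{strong}}_{#1}}
\newcommand{\ppsz}{\textup{\texttt{ppsz}}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nullv}{\mathbf{0}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Shorter Hardness Proofs for PPSZ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of both hardness theorems of Pudl\'ak, Scheder and
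Talebanfard [ICALP'17] for the PPSZ algorithm. Say that PPSZ has
\emph{savings} $\gamma$ on an $n$-variable formula if it succeeds with
probability $2^{-(1-\gamma)n}$. The first theorem provides uniquely
satisfiable $k$-CNF formulas on which weak PPSZ has savings at most $2/k$ if
it inspects $\Theta(\log n)$ clauses at a time, and at most $2(1+\epsilon)/k$
if it inspects $n^{\Theta(\epsilon)}$. We get both bounds from one
minimal-counterexample argument. The second theorem bounds the savings of
strong PPSZ, with resolution width $n/k$, by $O(\log k/k)$. Here we average
over the order of the variables instead of treating the worst order. A union
bound over pairs of vectors then replaces the robust expanders and the
random-walk analysis of the original proof.
\end{abstract}

\section{Introduction}

How much faster than exhaustive search can $k$-SAT be solved? For a long time
this question was framed by the exponential time hypotheses of Impagliazzo and
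Paturi~\cite{IP01}, refutations of which were recently announced (see
\cite{MIT26} for an account). For a particular algorithm, one can give
unconditional answers by exhibiting formulas on which it is slow.

This paper concerns the algorithm of Paturi, Pudl\'ak, Saks and
Zane~\cite{PPSZ05}. Given a formula $F$ and a heuristic $P$, the algorithm
$\ppsz(F,P)$ sets the variables one at a time in uniformly random order. If
$P$ deduces the value of the current variable from the current restricted
formula, that value is used. Otherwise a fair coin decides. The run succeeds
if the result lies in $\sat(F)$, the set of satisfying assignments. The
heuristic $\pweak{w}$ deduces a value if some set of at most $w$ clauses
implies it. The heuristic $\pstrong{w}$ deduces it if the corresponding unit
clause has a resolution derivation of width at most $w$. Both give savings of
order at least $1/k$.

\begin{theorem}[\cite{PPSZ05,H14}]
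There are constants $s_k\sim\frac{\pi^2}{6k}$ such that, for
$P=\pweak{\omega(1)}$ or $P=\pstrong{\omega(1)}$, every satisfiable $k$-CNF
formula $F$ on $n$ variables has
\[ \Pr[\ppsz(F,P)\in\sat(F)]\ge 2^{-(1-s_k)n-o(n)} . \]
\end{theorem}

Chen, Scheder, Talebanfard and Tang showed that this is tight up to
logarithmic factors in the savings.

\begin{theorem}[\cite{CSTT13}]
For large $k$ and $n$, some satisfiable $k$-CNF formula $F$ on $n$ variables
has
\[ \Pr[\ppsz(F,\pstrong{n/k})\in\sat(F)]\le 2^{-(1-O(\log^2k/k))n} . \]
\end{theorem}

Pudl\'ak, Scheder and Talebanfard narrowed the gap with the next two theorems.
We reprove both in full.

\begin{theorem}[\cite{PST17}]\label{thm:weak}
Let $k\ge3$ and let $n$ be sufficiently large. Some uniquely satisfiable
$k$-CNF formula $F$ on $n$ variables has both of the following properties.
\begin{enumerate}
\item For some $w=\Theta(\log n)$, we have
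$\Pr[\ppsz(F,\pweak{w})\in\sat(F)]\le 2^{-(1-2/k)n}$.
\item For each $\epsilon>0$ and some $w=n^{\Theta(\epsilon)}$, we have
$\Pr[\ppsz(F,\pweak{w})\in\sat(F)]\le 2^{-(1-2(1+\epsilon)/k)n}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{PST17}]\label{thm:strong}
Let $k\ge3$ and let $n$ be sufficiently large. Some uniquely satisfiable
$k$-CNF formula $F$ on $n$ variables has
\[ \Pr[\ppsz(F,\pstrong{n/k})\in\sat(F)]\le 2^{-(1-O(\log k/k))n} . \]
\end{theorem}

Later, Scheder and Talebanfard~\cite{ST20} bounded the savings of strong PPSZ
by $2(1+\epsilon)/k$ for width $O(\sqrt{\log\log n})$. That width is too small
to give either theorem, and we know of no proofs other than those
of~\cite{PST17}; see also the overview in~\cite{S24}.

For Theorem~\ref{thm:weak} we keep the formulas of~\cite{PST17}, up to small
adjustments, and their idea of fooling a few clauses with a short path. The
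original proof finds the path in a cycle for part~1. For part~2 it prunes long
chains of degree-two vertices and then builds branching trees. We observe that
in a minimal dense subgraph, a standard object in extremal graph theory, balls
grow at the required rate automatically. This handles both parts at once.

The larger simplification is in Theorem~\ref{thm:strong}. Like
\cite{CSTT13,PST17}, we use a sparse random linear system. From~\cite{PST17}
we take the ideas of perturbing the matrix to raise its rank and of attaching
linearly independent row combinations to the deduced variables. We also use
the familiar translation of resolution into sums of equations
(see~\cite{BSI10}) and the search for a line of intermediate
complexity~\cite{BSW01}. The proof in~\cite{PST17} has to work for every set
of variables that might come last. To pay for the union bound over these sets,
it builds a ``well-increasing'' sequence of $\Theta(\log k)$ row combinations,
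and controls it with a mixing lemma for the Hamming cube. Our main observation
is that this union bound is unnecessary: the order may be fixed before the
matrix is drawn, and then \emph{two} row combinations suffice. The original
argument has a by-product that ours does not, namely a bound for every
individual order. Theorem~\ref{thm:strong} makes no such claim.

Both proofs count forced variables. Let $\nullv$ be the only satisfying
assignment of $F$, and let $\pi$ be an order of the variables. A variable is
\emph{forced} if $P$ deduces that it is $0$ once all earlier variables have
been set to $0$. Let $f(\pi)$ be the number of forced variables. Given $\pi$,
a run succeeds exactly when the coin shows $0$ for each of the other
$n-f(\pi)$ variables. This gives the following identity.

\begin{lemma}[\cite{PPSZ05}]\label{lem:forced}
If $\sat(F)=\{\nullv\}$, then
$\Pr[\ppsz(F,P)\in\sat(F)]=2^{-n}\,\E_\pi 2^{f(\pi)}$.
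\end{lemma}

\section{Notation and Preliminaries}

The clauses of a $k$-CNF formula have at most $k$ literals. As usual, no
clause, given or derived, contains a variable twice. Throughout, $n$ is large
in terms of $k$, and logarithms are to base $2$. The implied constants in
Theorem~\ref{thm:weak} may depend on $k$, as in~\cite{PST17}. The one in
Theorem~\ref{thm:strong} is absolute.

A vector in $\F_2^n$ also stands for the set of its nonzero coordinates, so
$|\bu|$ is its Hamming weight. A linear equation over $\F_2$ is written in CNF
with one clause for each assignment to its variables that violates it.

Apart from elementary facts, our proofs rely on one outside result, which is
needed only in Section~\ref{sec:weak}.

\begin{theorem}[Erd\H{o}s and Sachs~\cite{ES63}]\label{thm:girth}
For each $k\ge3$ there is $c>0$ such that, for all sufficiently large even
$m$, some $k$-regular graph on $m$ vertices has girth at least $c\log m$.
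\end{theorem}

\section{Graph Formulas for Weak PPSZ: Proof of Theorem~\ref{thm:weak}}
\label{sec:weak}

Let $m$ be the least even integer with $m\ge 2n/k$. Take the disjoint union of
two graphs from Theorem~\ref{thm:girth} whose orders sum to $m$ and differ by
at most $2$, and delete edges until exactly $n$ remain. (The two halves serve
only to absorb the rounding in $m$.) The resulting graph $G$ has maximum
degree at most $k$ and girth at least $4d+4$, for an integer
$d=\Theta(\log n)$.

The $k$-CNF formula $F_G$ has a variable $x_e$ for each edge $e$, and two
kinds of constraints:
\begin{itemize}
\item the parity equation $\sum_{e\ni v}x_e=0$ for each vertex $v$;
\item the \emph{bridge} $\neg x_e\vee\neg x_{e'}$ whenever some endpoint of
$e$ is at distance more than $2d+1$ from some endpoint of $e'$.
\end{itemize}
The next fact is as in~\cite{PST17}; its short proof is in the appendix.

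\begin{proposition}\label{prop:unique}
$\sat(F_G)=\{\nullv\}$.
\end{proposition}

\begin{lemma}\label{lem:sparse}
Let $\lambda\ge1$ and $w\le\max\{d,\lambda^d\}$. Under $\pweak{w}$ and any
order $\pi$, every nonempty vertex set $W$ spans at most $\lambda(|W|-1)$
forced edges.
\end{lemma}

\begin{proof}
Let $W$ be a minimal counterexample, and let $H$ be the graph of forced edges
on $W$. If $\emptyset\ne S\subsetneq W$, then $W\setminus S$ spans at most
$\lambda(|W|-|S|-1)$ edges of $H$. Hence
\begin{equation}\label{eq:touch}
\text{more than $\lambda|S|$ edges of $H$ have an endpoint in $S$.}
\end{equation}

Let $e=uv$ be the edge of $H$ that comes first in $\pi$, and let $S_i$ be the
ball of radius $i$ around $u$ in $H-e$. By the girth bound, for $i\le d$ the
set $S_i$ induces a tree and does not contain $v$. So for $i<d$, the edges of
$H$ with an endpoint in $S_i$ are $e$ and the $|S_{i+1}|-1$ edges of the tree
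on $S_{i+1}$. Now \eqref{eq:touch} says that $|S_{i+1}|>\lambda|S_i|$. Since
these sizes are integers and $|S_0|=1$, we get
$|S_d|>\max\{d,\lambda^d\}\ge w$. The same holds for the ball of radius $d$
around $v$ in $H-e$, and the two balls are disjoint, again by the girth bound.

As $e$ is forced, some set $F'$ of at most $w$ clauses of $F_G$ implies
$x_e=0$ when the edges before $e$ are set to $0$. Each ball contains a vertex
whose equation contributes no clause to $F'$. These two vertices are joined in
$H$ by a path through $e$ with at most $2d+1$ edges. Set the edges of this
path to $1$ and all other edges to $0$. This satisfies every bridge, and every
equation except those at the two ends, so it satisfies $F'$. It is $0$ on all
edges before $e$, because the path lies in $H$. But it has $x_e=1$, a
contradiction.
\end{proof}

Applying Lemma~\ref{lem:sparse} to each half of $G$ gives
$f(\pi)\le\lambda(m-2)<2\lambda n/k$ for every $\pi$. By
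Lemma~\ref{lem:forced}, the success probability is at most
$2^{-(1-2\lambda/k)n}$. For part~1 of Theorem~\ref{thm:weak}, take $\lambda=1$
and $w=d$. Part~2 is trivial if $\epsilon>k/2$. Otherwise take
$\lambda=1+\epsilon$ and $w=(1+\epsilon)^d=n^{\Theta(\epsilon)}$. \qed

\section{Linear Formulas for Strong PPSZ: Proof of Theorem~\ref{thm:strong}}
\label{sec:strong}

For an invertible matrix $A\in\F_2^{n\times n}$, let $F_A$ be the CNF formula
for the system $A\bx=\nullv$. Then $\sat(F_A)=\{\nullv\}$, and $F_A$ is a
$k$-CNF formula if all rows of $A$ have weight at most $k$. We identify the
variables with their indices in $[n]$. A row vector $\bu$ selects a set of
equations, and $\bu A$ is the set of variables in their sum.

We may assume $k\ge16$, since for smaller $k$ a large implied constant makes
the theorem trivial. The heuristic is $\pstrong{w}$, and we put
\[ w=n/k, \qquad r=\lceil 2n/k\rceil . \]

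\subsection{Light Vectors}

Our matrices are made invertible by a folklore exercise, solved in the
appendix.

\begin{lemma}\label{lem:diag}
For every $B\in\F_2^{n\times n}$ there is a diagonal matrix $D(B)$ such that
$B+D(B)$ is invertible.
\end{lemma}

Let $B$ be the random $n\times n$ matrix whose entries are independently $1$
with probability $k/(2n)$. The hard formula will be $F_A$ for one outcome of
$A=B+D(B)$.

\begin{definition}
Given $A$ and $U\subseteq[n]$, a vector $\bu\in\F_2^n$ is \emph{$U$-light} if
$|\bu A\cap U|\le w$. It has \emph{scale $s$} if $s<|\bu|\le2s$.
\end{definition}

\begin{theorem}[Forcing Yields Light Vectors]\label{thm:light}
Let $A$ be invertible, let $U$ be the set of the last $t$ variables in an
order $\pi$, and let $s\ge1$. If $f(\pi)>t+s$ for the formula $F_A$, then
there is a $U$-light vector of scale $s$.
\end{theorem}

\begin{theorem}[Light Pairs Are Rare]\label{thm:rare}
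Fix $U\subseteq[n]$ of size $t$. The probability that $A=B+D(B)$ has $U$-light
vectors of both scales $r$ and $3r$ is at most $k^{18r}\,2^{9r-t}$.
\end{theorem}

Theorem~\ref{thm:strong} follows from these two statements by averaging.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Fix $\pi$ and an integer $j$ with $3r<j\le n$, and let $U$ consist of the last
$t=j-3r-1$ variables. If $f(\pi)=j$, then Theorem~\ref{thm:light} gives
$U$-light vectors of scales $r$ and $3r$. So by Theorem~\ref{thm:rare},
\[ 2^j\,\Pr_B[f(\pi)=j]\le k^{18r}\,2^{12r+1} . \]
This inequality is trivial for $j\le3r$. Summing over $j$ and averaging over
$\pi$ gives
\[ \E_B\,\E_\pi\,2^{f(\pi)}\le(n+1)\,k^{18r}\,2^{12r+1} . \]

Call $B$ \emph{sparse} if all its rows have weight less than $k$. In that case
$F_A$ is a $k$-CNF formula. The weight of a row has mean $k/2$ and variance at
most $k/2$, so by Chebyshev's inequality it reaches $k$ with probability at
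most $2/k$. Hence $B$ is sparse with probability at least
$(1-2/k)^n\ge4^{-2n/k}\ge2^{-2r}$. Therefore some sparse $B$ has
\[ \E_\pi\,2^{f(\pi)}\le(n+1)\,k^{18r}\,2^{14r+1}=2^{O(n\log k/k)} , \]
and Lemma~\ref{lem:forced} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Call a vector \emph{small} if its weight is at most $s$. Suppose that no
$U$-light vector has scale $s$. Then
\begin{equation}\label{eq:gap}
\text{if the sum of two small vectors is $U$-light, it is small.}
\end{equation}

Let $i\notin U$ be forced, and let $W\supseteq U$ consist of $i$ and all later
variables. Then $\neg x_i$ has a derivation of width at most $w$ from $F_A$
with the variables outside $W$ set to $0$. For $\alpha\in\F_2^W$, put
$L_{\bu}(\alpha)=\sum_{j\in\bu A\cap W}\alpha_j$. Say that $\bu$
\emph{certifies} a clause $C$ if $L_{\bu}(\alpha)=1$ for every $\alpha$ that
falsifies $C$. In that case every variable of $L_{\bu}$ occurs in $C$, since
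any other variable can be flipped while $C$ stays false. In particular, a
vector that certifies a clause of width at most $w$ is $U$-light.

We claim that every clause of the derivation is certified by a small vector.
An initial clause is certified by the unit vector of its equation. Suppose
$C\vee C'$ is derived from $C\vee x_j$ and $C'\vee\neg x_j$, which are
certified by small vectors $\bu$ and $\bv$ respectively. If $x_j$ is missing
from $L_{\bu}$ or from $L_{\bv}$, then that vector certifies $C\vee C'$.
Otherwise, every $\alpha$ falsifying $C\vee C'$ has
$L_{\bu}(\alpha)=1+\alpha_j$ and $L_{\bv}(\alpha)=\alpha_j$. Then $\bu+\bv$
certifies $C\vee C'$, so it is $U$-light, and it is small by~\eqref{eq:gap}.
This proves the claim.

Applied to $\neg x_i$, the claim gives a small vector $\bu_i$ with
$\bu_iA\cap W=\{i\}$. This vector belongs to
\[ K=\{\bu : \bu\text{ is small and }\bu A\cap U=\emptyset\} , \]
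which is a subspace by~\eqref{eq:gap}. More than $s$ forced variables $i$ lie
outside $U$. Their vectors $\bu_i$ are linearly independent, because $i$ is
the last element of $\bu_iA$ in the order $\pi$. Thus $\dim K>s$. Take a basis
of $K$ in reduced row echelon form. The sum of its vectors has a $1$ in every
pivot position, so it is an element of $K$ of weight more than $s$. This is a
contradiction.
\end{proof}

\subsection{Light Pairs Are Rare---Proof of Theorem~\ref{thm:rare}}

\begin{proof}
Let $\bb_1,\dots,\bb_n$ be the columns of $B$. Suppose that $\bu$ and $\bv$
are $U$-light, of scales $r$ and $3r$ respectively. Then
$Z=(\bu A\cup\bv A)\cap U$ has size at most $2w\le r$. Since $D(B)$ is
diagonal, it does not affect the coordinates of $\bu A$ and $\bv A$ outside
$\bu\cup\bv$. Therefore
\begin{equation}\label{eq:zero}
\bu\cdot\bb_j=\bv\cdot\bb_j=0
\qquad\text{for all } j\in U\setminus(\bu\cup\bv\cup Z) .
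\end{equation}
We take a union bound over all triples $(\bu,\bv,Z)$ of these sizes. Each of
the three sets has at most $6r\le n$ elements, so there are at most
$(en/6r)^{18r}\le k^{18r}$ triples.

Fix a triple. Each $\by\in\{\bu,\bv,\bu+\bv\}$ has weight more than $r$; for
the sum, use $|\bu+\bv|\ge|\bv|-|\bu|$. The entries of $\bb_j$ are
independent, so $\E(-1)^{\by\cdot\bb_j}=(1-k/n)^{|\by|}\le e^{-2}$. Hence
\[
\Pr[\bu\cdot\bb_j=\bv\cdot\bb_j=0]
=\E\left[\frac{1+(-1)^{\bu\cdot\bb_j}}{2}\cdot
         \frac{1+(-1)^{\bv\cdot\bb_j}}{2}\right]
\le\frac{1+3e^{-2}}{4}<\frac12 .
\]
Condition~\eqref{eq:zero} involves at least $t-9r$ independent columns, so it
holds with probability at most $2^{9r-t}$.
\end{proof}

The last display shows why two scales are used. A single vector is orthogonal
to a column with probability greater than $1/2$, which is not enough to cancel
the factor $2^{f(\pi)}$ in Lemma~\ref{lem:forced}.

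\begin{thebibliography}{CSTT13}

\bibitem[BI10]{BSI10}
E.~Ben-Sasson and R.~Impagliazzo.
Random CNF's are hard for the polynomial calculus.
\emph{Computational Complexity}, 19(4):501--519, 2010.

\bibitem[BW01]{BSW01}
E.~Ben-Sasson and A.~Wigderson.
Short proofs are narrow---resolution made simple.
\emph{J. ACM}, 48(2):149--169, 2001.

\bibitem[CSTT13]{CSTT13}
S.~Chen, D.~Scheder, N.~Talebanfard, and B.~Tang.
Exponential lower bounds for the PPSZ $k$-SAT algorithm.
In \emph{SODA}, pages 1253--1263, 2013.

\bibitem[ES63]{ES63}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Univ. Halle-Wittenberg, Math.-Nat. R.}, 12:251--258, 1963.

\bibitem[Her14]{H14}
T.~Hertli.
3-SAT faster and simpler---Unique-SAT bounds for PPSZ hold in general.
\emph{SIAM J. Comput.}, 43(2):718--729, 2014.

\bibitem[IP01]{IP01}
R.~Impagliazzo and R.~Paturi.
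On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

\bibitem[MIT26]{MIT26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher,
J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem[PPSZ05]{PPSZ05}
R.~Paturi, P.~Pudl\'ak, M.~E. Saks, and F.~Zane.
An improved exponential-time algorithm for $k$-SAT.
\emph{J. ACM}, 52(3):337--364, 2005.

\bibitem[PST17]{PST17}
P.~Pudl\'ak, D.~Scheder, and N.~Talebanfard.
Tighter hard instances for PPSZ.
In \emph{ICALP}, LIPIcs 80, pages 85:1--85:13, 2017. arXiv:1611.01291.

\bibitem[Sch24]{S24}
D.~Scheder.
PPSZ is better than you think.
\emph{TheoretiCS}, Article~5, 2024. arXiv:2207.11071.

\bibitem[ST20]{ST20}
D.~Scheder and N.~Talebanfard.
Super Strong ETH is true for PPSZ with small resolution width.
In \emph{CCC}, LIPIcs 169, pages 3:1--3:12, 2020.

\end{thebibliography}

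\appendix

\section{Deferred Proofs from Sections~\ref{sec:weak} and~\ref{sec:strong}}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
The assignment $\nullv$ satisfies every constraint. The edges set to $1$ by
any other solution of the parity equations contain a cycle, and hence a path
with $2d+2$ edges. The ends of this path are at distance $2d+2$ in $G$, since
a shorter path between them would yield a cycle of length at most $4d+3$. So
its first and last edges violate a bridge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
Let $\Delta_i$ be the leading $i\times i$ minor of
$B+\mathrm{diag}(\delta_1,\dots,\delta_n)$, with $\Delta_0=1$. Expanding along
row $i$ gives $\Delta_i=\delta_i\Delta_{i-1}+c_i$, where $c_i$ depends only on
$B$ and $\delta_1,\dots,\delta_{i-1}$. So we can choose
$\delta_1,\dots,\delta_n$ in turn to make every $\Delta_i$ equal to $1$.
\end{proof}

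\end{document}
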